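\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\NPr}{\mathsf{NP}_{\RE}}
\newcommand{\NPrz}{\mathsf{NP}^0_{\RE}}
\newcommand{\SNP}{\mathrm{S}\text{-}\mathsf{NP}_{[0,1]}}
\newcommand{\SNPz}{\mathrm{S}\text{-}\mathsf{NP}^0_{[0,1]}}
\newcommand{\Cl}{\mathsf{Closed}}
\newcommand{\PIL}{\mathrm{FO}(\perp\!\!\!\perp_{\mathrm c})}
\newcommand{\ESOr}{\mathrm{ESO}_{\RE}}
\newcommand{\LL}{\mathrm{L}\text{-}}
\newcommand{\LESO}{\LL\mathrm{ESO}_{[0,1]}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dist}{\mathrm{dist}}
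\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}

\title{Probabilistic independence logic captures\\
the closed properties in NP over the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hannula, Kontinen, Van den Bussche, and Virtema characterised probabilistic
independence logic by nondeterministic polynomial time on separate branching
BSS (S-BSS) machines with guesses from $[0,1]$. They separated this class from
$\NPr$ by showing that its languages are topologically closed. We prove that
closedness is the only obstruction: the class consists of exactly the closed
languages in $\NPr$, both with and without real constants. Hence a property of
probabilistic teams is definable in probabilistic independence logic if and
only if it is closed under limits and lies in constant-free $\NPr$. The proof
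rests on a polynomial-time translation of existential definitions of closed
sets into definitions with only weak inequalities and quantifiers over $[0,1]$.
The translation extends to every level of the polynomial hierarchy over the
reals. Finally we show that the analogous characterisation fails for
deterministic machines, which answers a question of Hannula et al.
\end{abstract}

\noindent\textbf{Keywords:} Blum-Shub-Smale machines, separate branching,
preservation theorems, probabilistic team semantics, semi-algebraic sets.

\section{Introduction}

An \emph{existential definition} of a set $S\subseteq\RE^n$ is a formula
\[
\exists y_1\ldots\exists y_m\,\chi(x_1,\dots,x_n,y_1,\dots,y_m)
\]
with solution set $S$, where $\chi$ is a Boolean combination of polynomial
inequalities. For $n=0$, deciding the truth of such formulae is the defining
problem of the class $\exists\RE$. This class lies in $\mathsf{PSPACE}$
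\cite{Canny}, and recent preprints place it in the counting hierarchy
\cite{Meiburg,OpenAI}. With free variables, uniform families of short
existential definitions describe the class $\NPr$ of the Blum-Shub-Smale (BSS)
model \cite{BSS,BCSS}. Gr\"adel and Meer \cite{GM} showed that $\NPr$ is
captured by an existential second-order logic $\ESOr$ with real-valued
functions.

\emph{Probabilistic independence logic} $\PIL$ \cite{DHKMV} adds conditional
independence atoms to first-order logic and is evaluated on probability
distributions over assignments. To determine its expressive power, Hannula,
Kontinen, Van den Bussche, and Virtema \cite{HKBV} introduced S-BSS machines,
whose branch nodes reject whenever the tested number falls between two
thresholds. They proved that the resulting class $\SNP$ is captured by a
fragment $\LESO$ of $\ESOr$, and that its constant-free version $\SNPz$ is
captured by $\PIL$. They also proved
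\begin{equation}\label{eq:old}
\SNP\subseteq\NPr\cap\Cl\subsetneq\NPr,
\end{equation}
where $\Cl$ is the class of languages whose intersection with each $\RE^n$ is
closed. Later work has treated additive fragments \cite{HV} and the combined
complexity of model checking \cite{BDLZ}. These results do not say which
closed properties the logic can express.

On Boolean inputs the restrictions of the S-BSS model cost nothing. Systems of
equations over $[\frac12,2]$ are already $\exists\RE$-complete \cite{AAM}.
Related results on bounded quantifiers and restricted inequalities are known
for sentences with two quantifier blocks \cite{DLNOW,JKM} and with more
\cite{SS}. The most general one we know is the compactification theorem of
Meijer, de Mesmay, Miltzow, Schaefer, and Stade \cite{MMMSS}. These reductions
preserve the truth value of a sentence, whose witnesses can be bounded in terms
of its length. With real inputs there is no such bound. For instance,
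$x=0\lor\exists y\,(xy=1)$ defines a closed set, but its witnesses are
unbounded on $[0,1]$. On the geometric side, the finiteness theorem
\cite[Theorem 2.7.2]{BCR} gives every closed semi-algebraic set a definition by
weak inequalities, but not a short one.

\medskip\noindent\textbf{\emph{Our contribution.}}
We show that the first inclusion in \eqref{eq:old} is an equality
(Theorem~\ref{thm:main}):
\[
\SNP=\NPr\cap\Cl\qquad\text{and}\qquad\SNPz=\NPrz\cap\Cl .
\]
It follows that $\LESO$ expresses exactly the closed properties definable in
$\ESOr$, and that $\PIL$ expresses exactly the closed $\NPrz$ properties of
probabilistic teams. The main new ingredient is a certificate for membership in
a compact set $K\subseteq\RE^n$. It consists of at most $n+1$ points of $K$
that approach the input and finally reach it. The distance from the input to
one point determines how large the witness for the next point may be. We prove
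the corresponding equalities at all levels of the polynomial hierarchy over the
reals (Theorem~\ref{thm:hierarchy}). We also give a negative answer to the last
open problem of \cite{HKBV} (Corollary~\ref{cor:question}).
Table~\ref{tbl:results} gives an overview.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{rcccl}
$\LESO[+,\times,\leq,(r)_{r\in\RE}]$ & $\equiv$ & $\SNP$ & $=^*$ & $\NPr\cap\Cl$\\
$\LESO[+,\times,\leq,0,1]$ & $\equiv$ & $\SNPz$ & $=^*$ & $\NPrz\cap\Cl$\\
$\PIL$ & $\equiv$ & $\SNPz$ & $=^*$ & $\NPrz\cap\Cl$
\end{tabular}
\caption{The characterisations of \cite{HKBV} and the equalities proved here
(starred). The last row concerns probabilistic teams.}
\label{tbl:results}
\end{table}

\medskip\noindent\textbf{\emph{Structure of the paper.}}
Section~\ref{sec:prelim} fixes notation and states the results that we import.
Section~\ref{sec:approx} contains the translation of formulae, which involves
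one small parameter. Section~\ref{sec:char} removes the parameter, derives the
characterisations, and discusses deterministic machines.
Section~\ref{sec:teams} draws the logical consequences, and
Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $\|\vec x\|$ for the maximum norm. For a language
$L\subseteq\RE^*=\bigcup_n\RE^n$ we put $L^n:=L\cap\RE^n$. We call $L$
\emph{closed} if every $L^n$ is closed.

\subsection{Machines and logics}

A BSS machine stores real numbers, adds, subtracts, and multiplies them at unit
cost, and branches on tests $x\leq0$. It may use finitely many real constants.
The class $\NPr$ consists of the languages that such machines accept in
polynomial time with a guessed string of reals.

In an \emph{S-BSS machine} each branch node carries thresholds
$\epsilon_-<\epsilon_+$. The computation takes one branch if
$x\leq\epsilon_-$, takes the other if $x\geq\epsilon_+$, and rejects in the
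remaining case. The class $\SNP$ is defined like $\NPr$, but with S-BSS
machines and guesses from $[0,1]^*$. A superscript $0$ means that all constants
and thresholds belong to $\{0,1\}$.

An \emph{$\RE$-structure} is a finite relational structure with domain $A$,
expanded by finitely many weight functions $A^m\to\RE$. Given an ordering of
$A$, it is encoded by listing $|A|$ in unary and then the tables of its
relations and functions. We write $\enc(\calS)$ for the set of all encodings of
members of a class $\calS$. The logic $\ESOr$ extends first-order logic by
comparisons of numerical terms and by existential quantification of weight
functions. The permitted operations, comparisons, and constants are listed in
brackets. In $\LESO$ the quantified functions take values in $[0,1]$, and
numerical atoms may not be negated.

A \emph{probabilistic team} is a probability distribution on the assignments of
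finitely many variables in $A$. A formula of $\PIL$ thus defines a class of
$\RE$-structures with a single weight function, which is a distribution. We use
the semantics of this logic \cite{DHKMV} only through Theorem~\ref{thm:HKBV}.

For a logic $\mathcal L$ and a complexity class $\mathcal C$, the notation
$\mathcal L\equiv\mathcal C$ means that an isomorphism-invariant class $\calS$
of structures of the relevant kind is definable in $\mathcal L$ if and only if
$\enc(\calS)\in\mathcal C$.

\begin{theorem}[\cite{GM}; see also \cite{HKBV}]\label{thm:GM}
$\ESOr[+,\times,\leq,(r)_{r\in\RE}]\equiv\NPr$ and
$\ESOr[+,\times,\leq,0,1]\equiv\NPrz$.
\end{theorem}

\begin{theorem}[\cite{HKBV}]\label{thm:HKBV}\leavevmode
\begin{enumerate}
\item A language decided by an S-BSS machine with guesses from $[0,1]^*$ within
some time bound $t\colon\mathbb N\to\mathbb N$ is closed.
\item $\LESO[+,\times,\leq,(r)_{r\in\RE}]\equiv\SNP$ and
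$\LESO[+,\times,\leq,0,1]\equiv\SNPz$.
\item $\PIL\equiv\SNPz$.
\end{enumerate}
\end{theorem}

\subsection{Real arithmetic}

Until Section~\ref{sec:teams}, a \emph{formula} is a first-order formula over
$(\RE,+,-,\times,\leq,<,0,1)$ together with a list of its free variables. An
equation abbreviates two weak inequalities. Terms are written out in full, so a
formula of length $\ell$ involves polynomials of degree at most $\ell$ with
coefficients of $O(\ell)$ bits. Real constants enter only as values $\vec c$ of
designated free variables $\vec p$, called \emph{parameters}. For a formula
$\phi(\vec p,\vec x)$ with $\vec x=(x_1,\dots,x_n)$ we write
$\phi(\vec c,\RE^n)$ for the set that it defines at $\vec c$.

The classes $\Sigma_k$ and $\Pi_k$ consist of the prenex formulae with $k$
alternating, possibly empty, quantifier blocks, beginning with $\exists$ and
$\forall$ respectively. Extending the terminology of \cite{HKBV}, we call a
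prenex formula \emph{loose guarded} if all its quantifiers range over $[0,1]$
and its matrix is built from atoms $i\leq j$ by $\land$ and $\lor$. This gives
classes $\LL\Sigma_k$ and $\LL\Pi_k$. All four classes are closed under
conjunctions and disjunctions, by renaming bound variables and merging
corresponding blocks. We leave this conversion to prenex form implicit.

\paragraph{Clearing denominators.}
We may substitute quotients with positive denominators for variables. Each term
is then rewritten as a single quotient by the usual rules, and each atom is
multiplied out. The denominator of a term is the product of the denominators at
its leaves, so the length grows only polynomially. The quantifier prefix is
unchanged, and weak inequalities stay weak.

\paragraph{Value functions.}
To a loose guarded formula $\theta$ we attach a function $g_\theta$ of its free
variables. Replace each atom $i\leq j$ by $i-j$, each $\land$ by $\max$, each
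$\lor$ by $\min$, and the quantifiers $\forall$ and $\exists$ by the maximum and
the minimum over $[0,1]$, respectively. By induction and compactness,
$g_\theta$ is continuous, and $\theta$ holds exactly when $g_\theta\leq0$. In
particular, loose guarded formulae define closed sets.

Suppose $\theta\in\LL\Sigma_k$. Replacing each atom $i\leq j$ by $i-j\leq u$
expresses $g_\theta\leq u$ in $\LL\Sigma_k$. Replacing it by $u\leq i-j$, and
dualising all connectives and quantifiers, expresses $g_\theta\geq u$ in
$\LL\Pi_k$.

\paragraph{Uniform families.}
Let $\Gamma$ be a class of formulae. A language $L$ belongs to $[\Gamma]$ if
there are a fixed tuple $\vec c$ of reals and $\Gamma$-formulae
$\phi_n(\vec p,x_1,\dots,x_n)$, computable by a Turing machine in time
polynomial in $n$, such that $L^n=\phi_n(\vec c,\RE^n)$ for all $n$. It belongs
to $[\Gamma]^0$ if $\vec c$ can be taken empty. The standard encoding of
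computations by formulae \cite{BSS,BCSS} gives
\begin{equation}\label{eq:cook}
[\Sigma_1]=\NPr\qquad\text{and}\qquad[\Sigma_1]^0=\NPrz .
\end{equation}
More generally, $[\Sigma_k]$ and $[\Pi_k]$, for $k\geq1$, are the levels of the
polynomial hierarchy over the reals. The next lemma is the evaluation argument
of \cite{HKBV}.

\begin{lemma}\label{lem:eval}
$[\LL\Sigma_1]\subseteq\SNP$ and $[\LL\Sigma_1]^0\subseteq\SNPz$.
\end{lemma}
\begin{proof}
We use only the thresholds $0$ and $1$. On integers this is ordinary branching,
so an S-BSS machine can simulate the Turing machine that writes $\phi_n$. It
guesses values for the quantified variables and one further number for each
atom. Branching on such a number rejects unless it is a bit. The machine checks
that the matrix is true when its atoms are replaced by these bits. For each
atom $i\leq j$ with bit $1$, it computes $i-j$, branches, and rejects unless
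$i-j\leq0$. Since the matrix is monotone, some guess is accepted exactly when
$\phi_n$ holds. The only constants needed are $0$, $1$, and $\vec c$.
\end{proof}

\subsection{Degree bounds}

We need the following weak form of the bounds for quantifier elimination. It is
used only in the analysis. Our algorithms never eliminate quantifiers.

\begin{theorem}[{\cite[Theorem 14.16]{BPR}}]\label{thm:QE}
For every $m$ there is a constant $\kappa$ such that the following holds for all
$v,d\geq2$. Consider a prenex formula with at most $m$ quantifier blocks, $v$
variables in total, and $d$ atoms, each a sign condition on a real polynomial
of degree at most $d$. It is equivalent to a Boolean combination of sign
conditions on real polynomials of degree at most $d^{v^\kappa}$. If the given
coefficients are integers of at most $d$ bits, then the new ones can be taken
to be integers of at most $d^{v^\kappa}$ bits.
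\end{theorem}

Below, $k$ is fixed and $\ell$ is the length of the input of an algorithm. A
quantity is \emph{exponentially bounded} if it is at most $2^{q(\ell)}$ for a
polynomial $q$ that depends only on $k$. In particular, $q$ does not depend on
the values of the parameters. If $m$ depends only on $k$, $v$ is polynomial in
$\ell$, and $d$ is exponentially bounded, then so is $d^{v^\kappa}$.

Combining Theorem~\ref{thm:QE} with the next lemma is the usual route to
effective {\L}ojasiewicz inequalities \cite{Solerno,BM}.

\begin{lemma}\label{lem:loj}
Let $W\subseteq[0,1]^2$ be a compact set defined by a Boolean combination of
sign conditions on real polynomials of degree at most $D$, where $D\geq1$.
Suppose that $(t,0)\in W$ implies $t=0$. Then there is $\gamma\in(0,1]$ such
that $u\geq\gamma t^D$ for all $(t,u)\in W$.
\end{lemma}
\begin{proof}
It suffices to consider $t>0$ and the least $u$ with $(t,u)\in W$. Then $u>0$,
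and $(t,u)$ is not an interior point of $W$. So one of the nonzero polynomials
$Q$ in the definition of $W$ vanishes at $(t,u)$. After dividing $Q$ by a power
of its second variable, we may assume that $Q(\cdot,0)$ is not the zero
polynomial. There are then positive constants $t_Q,c_Q,C_Q$, depending only on
$Q$, such that $t\leq t_Q$ implies
\[
c_Qt^D\leq|Q(t,0)|=|Q(t,0)-Q(t,u)|\leq C_Qu .
\]
As there are finitely many $Q$, this proves the claim for all $t$ below some
$t_0>0$. On the compact set $W\cap\{t\geq t_0\}$ the coordinate $u$ is positive
and hence bounded away from zero.
\end{proof}

\section{Loose guarded definitions of closed sets}\label{sec:approx}

In this section we convert a definition of a closed set into a loose guarded
one that is correct as soon as an additional variable $e$ is positive and small
enough.

\begin{definition}
A loose guarded formula $\psi(\vec p,\vec x,e)$ is an
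\emph{$\vec x$-approximant} of $\phi(\vec p,\vec x)$ if the following hold for
every value $\vec c$ of $\vec p$.
\begin{enumerate}
\item[(A1)] $\psi(\vec c,\RE^n,e)\subseteq\phi(\vec c,\RE^n)$ for all
$e\in(0,1]$.
\item[(A2)] If $\phi(\vec c,\RE^n)$ is closed, then there is $\delta\in(0,1]$
such that $\psi(\vec c,\RE^n,e)=\phi(\vec c,\RE^n)$ for all $e\in(0,\delta]$.
\end{enumerate}
If all free variables of $\phi$ are regarded as parameters, so that $n=0$, we
speak of a \emph{pointwise approximant}.
\end{definition}

Both subsets of $\RE^0$ are closed. Thus a pointwise approximant implies $\phi$
whenever $e\in(0,1]$, and at each point satisfying $\phi$ it holds for all
sufficiently small $e>0$. An $\vec x$-approximant must have one threshold for
all $\vec x$.

\begin{theorem}\label{thm:approx}
Fix $k\geq1$ and $\Gamma\in\{\Sigma_k,\Pi_k\}$. From a $\Gamma$-formula
$\phi(\vec p,\vec x)$ one can compute in polynomial time an
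$\vec x$-approximant in $\LL\Gamma$.
\end{theorem}

We first consider \emph{bounded} formulae, by which we mean those that imply
$\vec x\in[0,1]^n$.

\subsection{Universal formulae and pointwise approximants}

The universal case follows the thickening argument behind the finiteness
theorem \cite{BCR}. A {\L}ojasiewicz inequality and repeated squaring are used
in a similar way for sentences in \cite{SS}; see also \cite{MMMSS}.

\begin{lemma}\label{lem:pi}
Fix $k\geq1$. From a bounded $\Pi_k$-formula $\phi(\vec p,\vec x)$ and a
pointwise approximant $\theta(\vec p,\vec x,t)\in\LL\Sigma_k$ of $\neg\phi$,
one can compute in polynomial time an $\vec x$-approximant of $\phi$ in
$\LL\Pi_k$.
\end{lemma}
\begin{proof}
Put $g:=g_\theta$. By the choice of $\theta$,
\begin{equation}\label{eq:g}
\phi(\vec c,\vec x)\iff g(\vec c,\vec x,t)>0\text{ for all }t\in(0,1].
\end{equation}
For a number $r\geq1$ chosen below, let $\psi(\vec p,\vec x,e)$ be the
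$\LL\Pi_k$-formula
\[
\forall t_0,\dots,t_r\in[0,1]\,
\Big(\bigvee_{i<r}t_{i+1}\geq t_i^2\ \lor\ g(\vec p,\vec x,t_0)\geq e\,t_r\Big).
\]
Suppose that $\psi(\vec c,\vec x,e)$ holds with $e>0$. Given $t_0\in(0,1]$,
take $t_{i+1}:=t_i^2/2$. Then $g(\vec c,\vec x,t_0)\geq e\,t_r>0$. So (A1)
follows from \eqref{eq:g}.

For (A2), let $K:=\phi(\vec c,\RE^n)$ be closed, and hence compact. The set
\[
W:=\{(t,u)\in[0,1]^2\mid g(\vec c,\vec x,t)\leq u\text{ for some }\vec x\in K\}
\]
is compact, and by \eqref{eq:g} it contains no point $(t,0)$ with $t>0$. It is
defined, with parameters $\vec c$, by a formula of polynomial length with
$O(k)$ blocks. Theorem~\ref{thm:QE} and Lemma~\ref{lem:loj} give an
exponentially bounded $D$ and a $\gamma\in(0,1]$ such that $u\geq\gamma t^D$ on
$W$. Therefore $g(\vec c,\vec x,t)\geq\gamma t^D$ for all $\vec x\in K$ and
$t\in(0,1]$; when $g>1$ this is trivial.

Let $r$ be a fixed polynomial in the input length such that $2^r\geq D$. If
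$t_{i+1}<t_i^2$ for all $i<r$, then $t_0>0$ and $t_r\leq t_0^D$. Hence
$\psi(\vec c,\vec x,e)$ holds for all $\vec x\in K$ and $e\in(0,\gamma]$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
Fix $k\geq0$. From a $\Sigma_k$-formula one can compute in polynomial time a
pointwise approximant in $\LL\Sigma_k$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$, push negations into the atoms, and replace
each strict atom $i<j$ by $i+e\leq j$.

Let $k\geq1$. Every real is of the form $(u-v)/w$ with $u,v,w\in[0,1]$ and
$w>0$. Substitute such quotients for the variables of the first block, clear
denominators, and add the conjuncts $w>0$. The formula becomes
$\exists\vec y\in[0,1]^m\,\phi'$ with $\phi'\in\Pi_{k-1}$. We can compute a
pointwise approximant $\theta'\in\LL\Pi_{k-1}$ of $\phi'$. For $k=1$ this is
the base case. For $k\geq2$ we apply the induction hypothesis to $\neg\phi'$,
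and then Lemma~\ref{lem:pi} with $\vec x$ empty. Now
$\exists\vec y\in[0,1]^m\,\theta'$ satisfies (A1), and it satisfies (A2)
because a witness $\vec y$ can be fixed before $e$ is chosen.
\end{proof}

\subsection{Existential formulae}

We need two facts about finite sets of polynomials. The first says that their
values at a point of $\RE^n$ occupy at most $n$ widely separated small scales.
It is a quantitative form of the classical bound on the rank of a valuation by
the transcendence degree, and we prove it by the usual dimension count for
algebraic dependence.

\begin{lemma}\label{lem:scales}
Let $n,D\geq1$, and let $\calP$ be a finite set of real polynomials in $n$
variables of degree at most $D$. Put $G:=((n+1)D)^n+1$ and $B:=nG+1$. There is
$\beta\in(0,1)$ such that for no $\vec x\in\RE^n$ and $P_0,\dots,P_n\in\calP$
do the numbers $b_j:=|P_j(\vec x)|$ satisfy
\begin{equation}\label{eq:scales}
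0<b_0\leq\beta\qquad\text{and}\qquad0<b_{j+1}\leq b_j^B\quad(0\leq j<n).
\end{equation}
\end{lemma}
\begin{proof}
As $\calP$ is finite, it suffices to find $\beta$ for one tuple
$P_0,\dots,P_n$. The $G^{n+1}$ products $P^\nu:=P_0^{\nu_0}\cdots P_n^{\nu_n}$,
for $\nu\in\{0,\dots,G-1\}^{n+1}$, have degree less than $(n+1)GD$. They lie in
a vector space of dimension at most $((n+1)GD)^n=(G-1)G^n$. Fix a nontrivial
relation $\sum_\nu a_\nu P^\nu=0$.

Order the exponents lexicographically, with the last coordinate most
significant, and let $\lambda$ be the least one with $a_\lambda\neq0$. Suppose
that \eqref{eq:scales} holds with $\beta<1$, so that $1>b_0>\dots>b_n>0$. Let
$\nu\neq\lambda$ and $a_\nu\neq0$, and let $j$ be the last coordinate in which
$\nu$ and $\lambda$ differ. Then $\nu_j>\lambda_j$, and so
\[
\frac{|P^\nu(\vec x)|}{|P^\lambda(\vec x)|}\leq b_j\prod_{i<j}b_i^{-G}\leq b_0 .
\]
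The last step is trivial for $j=0$. For $j\geq1$ the middle expression is at
most $b_{j-1}^{B-nG}=b_{j-1}$. The relation now gives
$|a_\lambda|\leq\beta\sum_{\nu\neq\lambda}|a_\nu|$, which is false if $\beta$
is small enough.
\end{proof}

The second fact says that polynomials which are small at a point of a compact
set vanish together at a nearby point of the same set. This is where the
existential case uses closedness.

\begin{lemma}\label{lem:round}
Let $K\subseteq[0,1]^n$ be a compact set defined, with parameters, by a
$\Sigma_k$-formula of length at most $\ell$. Let $\calP$ be a finite nonempty
set of real polynomials in $n$ variables of degree at most $D$. There are an
integer $E\geq1$ and $\beta'\in(0,1)$ such that, for all $\vec x\in K$ and
$b\in[0,\beta']$, some $\vec z\in K$ satisfies
\[
\|\vec x-\vec z\|\leq b^{1/E}\qquad\text{and}\qquad
P(\vec z)=0\text{ for all }P\in\calP\text{ with }|P(\vec x)|\leq b .
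\]
The number $E$ depends only on $k$, $\ell$, and $D$, and it is exponentially
bounded if $D$ is.
\end{lemma}
\begin{proof}
For $\calQ\subseteq\calP$ put $f_\calQ:=\sum_{P\in\calQ}P^2$. Let $W_\calQ$ be
the set of $(t,u)\in[0,1]^2$ such that
\[
\exists\vec x\in K\,\Big(f_\calQ(\vec x)\leq u\ \land\
\forall\vec z\in K\,\big(f_\calQ(\vec z)=0\to\|\vec x-\vec z\|\geq t\big)\Big).
\]
The condition in the outer parentheses is an intersection of closed conditions
on $(\vec x,t,u)$, so $W_\calQ$ is compact. If $(t,0)\in W_\calQ$, then taking
$\vec z=\vec x$ shows $t=0$. The definition has $O(k)$ blocks and $O(\ell)$
variables and atoms, and its polynomials have degree at most $\max(2D,\ell)$.
These bounds do not depend on the size of $\calQ$. Let $E$ be the resulting
degree bound from Theorem~\ref{thm:QE}. By Lemma~\ref{lem:loj} there is
$\gamma\in(0,1]$ such that $u\geq\gamma t^E$ on each of the finitely many sets
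$W_\calQ$.

Put $\beta':=\gamma/(2|\calP|)$. If $b=0$, take $\vec z=\vec x$. Otherwise let
$\calQ:=\{P\in\calP\mid|P(\vec x)|\leq b\}$, so that
$f_\calQ(\vec x)\leq|\calP|b^2\leq\gamma b/2$. If no suitable $\vec z$ existed,
then $(b^{1/E},\gamma b/2)$ would lie in $W_\calQ$. This would give
$\gamma b/2\geq\gamma b$, a contradiction.
\end{proof}

We now construct the certificate described in the introduction. Widely
separated scales also underlie the compact approximations of Gabrielov and
Vorobjov \cite{GV}. Those preserve homotopy and homology groups, whereas we
have to recover the set itself.

\begin{lemma}\label{lem:sigma}
Fix $k\geq1$. From a bounded $\Sigma_k$-formula $\phi(\vec p,\vec x)$ with
$n\geq1$ and a pointwise approximant $\theta(\vec p,\vec x,t)\in\LL\Sigma_k$ of
$\phi$, one can compute in polynomial time an $\vec x$-approximant of $\phi$ in
$\LL\Sigma_k$.
\end{lemma}
\begin{proof}
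Let $\ell$ be the total length of $\phi$ and $\theta$. For a number $r$ chosen
below, let $\psi(\vec p,\vec x,e)$ state that there exist
$\vec z_0,\dots,\vec z_n\in[0,1]^n$ and
$t_0,\dots,t_n,s_0,\dots,s_{n+1}\in[0,1]$ such that
\begin{equation}\label{eq:chain}
s_0=e\ \land\ s_{n+1}=0\ \land\
\bigwedge_{j=0}^n\Big(s_j=0\lor\big(\theta(\vec p,\vec z_j,t_j)\land
t_j\geq s_j^{2^r}\land\|\vec x-\vec z_j\|\leq s_{j+1}\big)\Big).
\end{equation}
Each power $s_j^{2^r}$ is obtained by repeated squaring, using $r$ further
existential variables over $[0,1]$. Thus $\psi\in\LL\Sigma_k$, and $\psi$ can
be written in time polynomial in $\ell+r$.

To prove (A1), suppose that \eqref{eq:chain} holds at $\vec p=\vec c$ with
$e>0$. There is $j\leq n$ with $s_j>0$ and $s_{j+1}=0$. Then $\vec z_j=\vec x$,
$t_j\in(0,1]$, and $\theta(\vec c,\vec x,t_j)$ holds. Hence
$\phi(\vec c,\vec x)$ holds.

To prove (A2), fix $\vec c$ such that $K:=\phi(\vec c,\RE^n)$ is closed, and
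hence compact. We proceed in three steps.

\medskip\noindent\textbf{Step 1: a value of $t$ for each point of $K$.}
By Theorem~\ref{thm:QE}, $\theta(\vec c,\vec z,t)$ is equivalent to a Boolean
combination of sign conditions on finitely many polynomials
\[
Q_i(\vec z,t)=\sum_jP_{ij}(\vec z)\,t^j
\]
of degree at most $D$, where $D\geq1$ is exponentially bounded. Multiplying
each $Q_i$ by a small positive real, we may assume that on $[0,1]^n$ every
$P_{ij}$ has absolute value at most $1$ and is $1$-Lipschitz. Let $\calP$
consist of all the $P_{ij}$ and the constants $0$ and $1$. For
$\vec z\in[0,1]^n$ put
\[
V(\vec z):=\{|P(\vec z)|\mid P\in\calP\},\qquad
\mu(\vec z):=\min\big(V(\vec z)\setminus\{0\}\big)\in(0,1].
\]
We claim that
\begin{equation}\label{eq:witness}
\theta(\vec c,\vec z,\mu(\vec z)/3)\text{ holds for every }\vec z\in K .
\end{equation}
Let $0<t\leq\mu(\vec z)/3$. If $Q_i(\vec z,\cdot)$ is not the zero polynomial,
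let $j$ be least with $P_{ij}(\vec z)\neq0$. Then
$Q_i(\vec z,t)=t^j(P_{ij}(\vec z)+R)$, where
$|R|\leq t/(1-t)\leq\mu(\vec z)/2<|P_{ij}(\vec z)|$. So every
$Q_i(\vec z,\cdot)$ has constant sign on $(0,\mu(\vec z)/3]$, and the truth
value of $\theta(\vec c,\vec z,\cdot)$ is constant there. As $\theta$ is a
pointwise approximant, it is true for small $t>0$. This proves
\eqref{eq:witness}.

Take $B,\beta$ from Lemma~\ref{lem:scales} and $E,\beta'$ from
Lemma~\ref{lem:round}, and put
\[
M:=BE,\qquad N:=2M^{2n},\qquad\delta:=\min(1/6,\beta,\beta').
\]
Since $n\leq\ell$, the numbers $B$, $E$, $M$, and $N$ are exponentially
bounded. We let $r$ be a fixed polynomial in $\ell$ such that $2^r\geq N$. This
choice does not depend on $\vec c$.

\medskip\noindent\textbf{Step 2: one link of the chain.}
Let $\vec x\in K$ and $s\in(0,\delta]$. We show that there are $\vec z\in K$,
$t\in[0,1]$, and $b\in V(\vec x)$ such that
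\begin{equation}\label{eq:link}
\theta(\vec c,\vec z,t),\qquad t\geq s^N,\qquad
\|\vec x-\vec z\|\leq b^{1/E},\qquad b\leq s^M .
\end{equation}
Consider the intervals $I_i:=(s^{M^{i+1}},s^{M^i}]$ for $0\leq i\leq2n$. If all
of them met $V(\vec x)$, we could pick $b_j\in I_{2j}\cap V(\vec x)$ for
$0\leq j\leq n$. These numbers would satisfy $0<b_0\leq s\leq\beta$ and
\[
0<b_{j+1}\leq\big(s^{M^{2j+1}}\big)^M<b_j^M\leq b_j^B,
\]
contrary to Lemma~\ref{lem:scales}. Hence there is $a$ with
$s^{M^{2n}}\leq a\leq s$ and $V(\vec x)\cap(a^M,a]=\emptyset$.

Let $b$ be the largest element of $V(\vec x)\cap[0,a]$; this set contains $0$.
Then $b\leq a^M\leq s^M\leq\beta'$. Let $\vec z\in K$ be the point that
Lemma~\ref{lem:round} gives for $\vec x$ and $b$. Since $B\geq2$ and
$a\leq1/6$,
\[
\|\vec x-\vec z\|\leq b^{1/E}\leq a^B\leq a/2 .
\]
Let $P\in\calP$. If $|P(\vec x)|\leq b$, then $P(\vec z)=0$. Otherwise
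$|P(\vec x)|>a$, and the Lipschitz bound gives $|P(\vec z)|\geq a/2$. Thus
$\mu(\vec z)\geq a/2$, and $t:=\mu(\vec z)/3$ satisfies
$t\geq a/6\geq a^2\geq s^N$. Together with \eqref{eq:witness}, this proves
\eqref{eq:link}.

\medskip\noindent\textbf{Step 3: the chain reaches $\vec x$.}
Let $\vec x\in K$ and $e\in(0,\delta]$, and put $s_0:=e$. For $j=0,\dots,n$ we
proceed as follows. If $s_j>0$, apply Step~2 to $\vec x$ and $s_j$ to obtain
$\vec z_j,t_j,b_j$, and put $s_{j+1}:=b_j^{1/E}$. Then
$s_{j+1}\leq s_j^B\leq\delta$, so the construction can continue. If $s_j=0$,
put $s_{j+1}:=0$ and choose $\vec z_j$ and $t_j$ arbitrarily. As $2^r\geq N$,
all conjuncts of \eqref{eq:chain} hold, except possibly $s_{n+1}=0$.

Suppose $s_{n+1}>0$. Then $b_0,\dots,b_n$ are all defined and positive. They
belong to $V(\vec x)$, and they satisfy $b_0\leq e^M\leq\beta$ and
$b_{j+1}\leq s_{j+1}^M=b_j^B$. This contradicts Lemma~\ref{lem:scales}. Hence
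$s_{n+1}=0$, and $\psi(\vec c,\vec x,e)$ holds.
\end{proof}

It remains to remove the assumption of boundedness.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\mathbb S\subseteq[0,1]^{n+1}$ be the sphere $\sum_{i=0}^n(2u_i-1)^2=1$,
and let $\omega$ be its only point with $u_0=0$. With
$w:=1+x_1^2+\dots+x_n^2$, the stereographic map
\[
\sigma(\vec x):=\Big(\frac1w,\ \frac12+\frac{x_1}w,\ \dots,\
\frac12+\frac{x_n}w\Big)
\]
is a homeomorphism from $\RE^n$ onto $\mathbb S\setminus\{\omega\}$. Its
inverse is given by $x_i=(2u_i-1)/(2u_0)$. After clearing denominators,
\[
\hat\phi(\vec p,\vec u):=\vec u\in\mathbb S\land
\big(u_0=0\lor\phi(\vec p,\sigma^{-1}(\vec u))\big)
\]
is a bounded $\Gamma$-formula. If $\phi$ defines $S$ at $\vec c$, then
$\hat\phi$ defines $\sigma(S)\cup\{\omega\}$. When $S$ is closed, so is this
set, because its complement in $\mathbb S$ is the relatively open set
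$\sigma(\RE^n\setminus S)$.

We compute a $\vec u$-approximant $\hat\psi\in\LL\Gamma$ of $\hat\phi$. If
$\Gamma=\Sigma_k$, we apply Lemma~\ref{lem:pointwise} to $\hat\phi$ and then
use Lemma~\ref{lem:sigma}. If $\Gamma=\Pi_k$, we apply
Lemma~\ref{lem:pointwise} to $\neg\hat\phi$ and then use Lemma~\ref{lem:pi}.
Since $\phi(\vec p,\vec x)$ is equivalent to $\hat\phi(\vec p,\sigma(\vec x))$,
clearing denominators in $\hat\psi(\vec p,\sigma(\vec x),e)$ gives the required
approximant.
\end{proof}

\section{Characterisation of nondeterministic polynomial time in S-BSS}
\label{sec:char}

We can now turn to the main theorem.

\begin{theorem}\label{thm:main}
$\SNP=\NPr\cap\Cl$ and $\SNPz=\NPrz\cap\Cl$.
\end{theorem}

By Theorem~\ref{thm:approx}, what is missing is a small enough positive value
for $e$. We supply it first without real constants and then with them.

\subsection{Formulae without real constants}

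\begin{proposition}\label{prop:free}
Fix $k\geq1$ and $\Gamma\in\{\Sigma_k,\Pi_k\}$. From a $\Gamma$-formula
$\phi(\vec x)$ without parameters one can compute in polynomial time an
$\LL\Gamma$-formula that is equivalent to $\phi$ whenever $\phi$ defines a
closed set.
\end{proposition}
\begin{proof}
Let $\psi(\vec x,e)$ be given by Theorem~\ref{thm:approx}. By
Theorem~\ref{thm:QE}, the formula
\[
\chi(e):=\forall\vec x\,\big(\phi(\vec x)\leftrightarrow\psi(\vec x,e)\big)
\]
is equivalent to a Boolean combination of sign conditions on nonzero
polynomials in $\mathbb Z[e]$. Their coefficients have absolute value less than
$2^H$, where $H$ is exponentially bounded. By Cauchy's bound, their nonzero
roots have absolute value at least $2^{-H}$. Let $r\geq1$ be a fixed polynomial
in the length of $\phi$ such that $2^r>H$. Then the truth value of $\chi$ is
constant on $J:=(0,2^{-2^r}]$. If $\phi$ defines a closed set, then $\chi$ is
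true on $J$ by (A2).

For $\Gamma=\Sigma_k$ and $\Gamma=\Pi_k$ we output, respectively,
\begin{align*}
&\exists e_0,\dots,e_r\in[0,1]\,\Big(2e_0=1\land
\bigwedge_{i<r}e_{i+1}=e_i^2\land\psi(\vec x,e_r)\Big),\\
&\forall e_0,\dots,e_r\in[0,1]\,\Big(2e_0\geq1\lor
\bigvee_{i<r}e_{i+1}\geq e_i^2\lor e_r\leq0\lor\psi(\vec x,e_r)\Big).
\end{align*}
Each of these asserts $\psi(\vec x,e)$ for all $e$ in a nonempty subset of $J$.
\end{proof}

\subsection{Formulae with real constants}

With real constants our proof gives no lower bound on the threshold in (A2).
Storing an infinite sequence in the digits of a machine constant is a familiar
device \cite{Koiran}, but polynomially many digits cannot describe arbitrarily
small numbers. We therefore use the tails of two interleaved expansions. For
$a_0,a_1\in[0,1]$ put
\[
\eta_n(a_0,a_1):=\min\big(\dist(a_0,2^{-n}\mathbb Z),\
\dist(a_1,2^{-n}\mathbb Z)\big).
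\]

\begin{lemma}\label{lem:constants}
For every sequence $(\delta_n)_{n\geq0}$ of positive reals there are
$\alpha_0,\alpha_1\in[0,1]$ such that
$0<\eta_n(\alpha_0,\alpha_1)\leq\delta_n$ for all $n$.
\end{lemma}
\begin{proof}
We may assume that the sequence is nonincreasing. Put $m_0:=0$ and $m_1:=1$,
and choose integers $m_{i+2}>m_{i+1}$ with
$2^{1-m_{i+2}}\leq\delta_{m_{i+1}}$. For $j\in\{0,1\}$ let $\alpha_j$ be the
sum of $2^{-m_i}$ over all $i\geq1$ with $i\equiv j\pmod2$. Both binary
expansions contain infinitely many zeros and infinitely many ones. So neither
number is a dyadic rational, and $\eta_n(\alpha_0,\alpha_1)>0$.

Given $n$, let $m_i\leq n<m_{i+1}$ and $j\equiv i\pmod2$. The summands of
$\alpha_j$ with index at most $i$ add up to an element of $2^{-n}\mathbb Z$.
The others have index at least $i+2$, and they add up to at most
$2^{1-m_{i+2}}\leq\delta_{m_{i+1}}\leq\delta_n$.
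\end{proof}

\begin{theorem}\label{thm:hierarchy}
Let $k\geq1$ and $\Gamma\in\{\Sigma_k,\Pi_k\}$. Then
$[\LL\Gamma]=[\Gamma]\cap\Cl$ and $[\LL\Gamma]^0=[\Gamma]^0\cap\Cl$.
\end{theorem}
\begin{proof}
\textbf{\emph{Left-to-right.}}
Loose guarded formulae define closed sets, and the guards can be moved into the
matrix without changing the prefix.

\textbf{\emph{Right-to-left.}}
Without constants, apply Proposition~\ref{prop:free} to each formula of the
family. For the general case, suppose that $L^n=\phi_n(\vec c,\RE^n)$ is closed
for every $n$. Let $\psi_n$ be the approximant of $\phi_n$ from
Theorem~\ref{thm:approx}, and let $\delta_n$ be its threshold at $\vec c$. Take
$\alpha_0,\alpha_1$ from Lemma~\ref{lem:constants}.

The function $\eta_n$ is continuous. Moreover, for $a\in[0,1]$ we have
$\dist(a,2^{-n}\mathbb Z)=2^{-n}d_n$, where $d_0=\min(a,1-a)$ and
$d_{i+1}=\min(2d_i,1-2d_i)$. We can name the intermediate values by existential
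or by universal variables. This gives, in time polynomial in $n$, a
$\Sigma_1$-definition of $e=\eta_n(a_0,a_1)$ and a $\Pi_1$-definition of
$e\geq\eta_n(a_0,a_1)$, as relations on $[0,1]^3$. Both relations are closed.
By Proposition~\ref{prop:free} we may take the definitions to be in
$\LL\Sigma_1$ and $\LL\Pi_1$, respectively.

For $\Gamma=\Sigma_k$ and $\Gamma=\Pi_k$ consider, respectively,
\begin{align*}
&\exists e\in[0,1]\,\big(e=\eta_n(\alpha_0,\alpha_1)\land
\psi_n(\vec c,\vec x,e)\big),\\
&\forall e\in[0,1]\,\big(e\leq0\lor e\geq\eta_n(\alpha_0,\alpha_1)\lor
\psi_n(\vec c,\vec x,e)\big).
\end{align*}
Each asserts $\psi_n(\vec c,\vec x,e)$ for all $e$ in a nonempty subset of
$(0,\delta_n]$, and therefore defines $L^n$. We have obtained a uniform family
of $\LL\Gamma$-formulae with the fixed constants $\vec c,\alpha_0,\alpha_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
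A BSS machine can simulate separate branching and can check that its guesses
lie in $[0,1]$, without new constants. Together with
Theorem~\ref{thm:HKBV}(1), this gives both inclusions from left to right.
Conversely, \eqref{eq:cook}, Theorem~\ref{thm:hierarchy}, and
Lemma~\ref{lem:eval} give
\[
\NPr\cap\Cl=[\Sigma_1]\cap\Cl=[\LL\Sigma_1]\subseteq\SNP,
\]
and the same holds with superscript $0$ throughout.
\end{proof}

The classes $[\LL\Sigma_k]$ and $[\LL\Pi_k]$ are close relatives of the compact
hierarchy of Basu and Zell \cite{BZ}, in which all variables range over spheres
and the matrix defines a closed set. Theorem~\ref{thm:hierarchy} shows that,
for a closed language, requiring compact quantifier ranges and a closed matrix
costs no additional alternation.

\subsection{Deterministic machines}

Theorem~\ref{thm:main} has no deterministic analogue. The reason is the
standard example of a closed semi-algebraic set that is not a conjunction of
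weak inequalities (see, e.g., \cite{ABR}):
\[
T:=\{(x,y)\in\RE^2\mid x\leq0\lor y\leq0\}.
\]

\begin{proposition}\label{prop:det}
No deterministic S-BSS machine decides a language $L$ with $L^2=T$.
\end{proposition}
\begin{proof}
Suppose that some machine does, and consider its finite computation path on the
origin. Along this path the register contents are polynomials in the input.
Since the two thresholds of each branch node are distinct, every input in a
small disc $U$ around the origin either follows the same path or is rejected at
a branch node. For inputs that follow the path, the output is $0$ or $1$, and
it is the value of a polynomial that equals $1$ at the origin. After shrinking
$U$, all these inputs are accepted. So within $U$ the set $T$ is defined by a
conjunction $q_1\geq0\land\dots\land q_m\geq0$ with nonzero polynomials $q_i$.

Let $h_i$ be the nonzero homogeneous part of $q_i$ of least degree. As $T$ is a
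cone, $h_i\geq0$ on $T$. The degree of $h_i$ is even, for otherwise $h_i$ would
vanish on the two opposite quadrants contained in $T$. Since $T\cup-T=\RE^2$,
it follows that $h_i\geq0$ everywhere. Choose $\vec v$ in the open positive
quadrant at which no $h_i$ vanishes. Then $q_i(t\vec v)>0$ for all $i$ and all
small $t>0$. Hence $t\vec v\in T$, a contradiction.
\end{proof}

Hannula et al.\ \cite{HKBV} showed that deterministic S-BSS machines, and
time-bounded ones with guesses from $[0,1]^*$, decide only countable disjoint
unions of closed sets. They asked whether every BSS-decidable language of this
form is S-BSS-decidable.

\begin{corollary}\label{cor:question}
Some BSS-decidable countable disjoint union of closed sets is decided by no
S-BSS machine of either kind.
\end{corollary}
\begin{proof}
Let $L^1:=\{1,\frac12,\frac13,\dots\}$, $L^2:=T$, and $L^n:=\emptyset$ for all
other $n$. Then $L$ is a countable disjoint union of closed sets. A BSS machine
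decides whether $x>0$ lies in $L^1$ by computing $x,2x,3x,\dots$ until the
value is at least $1$, so $L$ is decidable. Proposition~\ref{prop:det} excludes
deterministic S-BSS machines. Since $L^1$ is not closed,
Theorem~\ref{thm:HKBV}(1) excludes the other kind.
\end{proof}

\section{Probabilistic team semantics}\label{sec:teams}

We now restate Theorem~\ref{thm:main} in logical terms. A class $\calS$ of
$\RE$-structures is \emph{closed under limits} if, for each finite relational
structure, the tuples of weight functions that expand it to a member of $\calS$
form a closed set. Encodings of a given length have only finitely many possible
relational parts. So an isomorphism-invariant class $\calS$ is closed under
limits exactly when $\enc(\calS)$ is a closed language.
Theorems~\ref{thm:GM}, \ref{thm:HKBV}, and~\ref{thm:main} therefore give the
following two results.

\begin{corollary}
A sentence of $\ESOr[+,\times,\leq,0,1]$ is equivalent to a sentence of
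$\LESO[+,\times,\leq,0,1]$ if and only if its class of models is closed under
limits. The same holds when both logics may use all real constants.
\end{corollary}

\begin{theorem}\label{thm:teams}
Let $\calS$ be an isomorphism-invariant class of finite structures with
probabilistic teams. The following are equivalent.
\begin{enumerate}
\item $\calS$ is definable in $\PIL$.
\item $\calS$ is closed under limits and $\enc(\calS)\in\NPrz$.
\item $\calS$ is closed under limits and definable in
$\ESOr[+,\times,\leq,0,1]$.
\end{enumerate}
\end{theorem}

Thus, to prove a closed property definable in $\PIL$, one may use strict
inequalities and unbounded witnesses freely.

\begin{example}
A positive distribution on $A^3$ has \emph{no three-way interaction} if it can
be written as $f_1(a,b)f_2(b,c)f_3(a,c)$ with positive factors. Let $\calS$ be
the class of limits of such distributions. It is closed under limits by
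definition. To see that $\enc(\calS)\in\NPrz$ we use a known description of
these limits \cite{GMS}, and we recall the argument.

Let $V$ be the vector space of functions $v_1(a,b)+v_2(b,c)+v_3(a,c)$ on $A^3$.
A distribution $f$ with support $F$ lies in $\calS$ if and only if there are
$v,w\in V$ such that
\[
f=\exp v\text{ on }F,\qquad w=0\text{ on }F,\qquad w>0\text{ outside }F .
\]
Indeed, given $v$ and $w$, the normalisations of $\exp(v-mw)$ converge to $f$
as $m\to\infty$. Conversely, let $\exp v^{(m)}\to f$ with $v^{(m)}\in V$, and
let $\rho$ be a linear right inverse of the restriction map $V\to V|_F$. The
restrictions $v^{(m)}|_F$ converge to $\log(f|_F)$, which therefore lies in
$V|_F$. Outside $F$ the values of $v^{(m)}$ tend to $-\infty$. So we may take
$v:=\rho(\log(f|_F))$ and $w:=\rho(v^{(m)}|_F)-v^{(m)}$ for large $m$.

A BSS machine verifies this condition by guessing the three positive factors of
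$\exp v$ and the three summands of $w$. The certificate uses strict
inequalities and arbitrary reals. By Theorem~\ref{thm:teams}, $\calS$ is
nevertheless definable in $\PIL$.
\end{example}

\section{Concluding remarks}\label{sec:conclusion}

For nondeterministic polynomial time, separate branching with guesses from the
unit interval imposes closedness and nothing more. The expressive power of
probabilistic independence logic can therefore be stated in terms of ordinary
BSS machines and one topological condition. The following questions remain.
\begin{itemize}
\item If $L\in\NPr$, is the language of the closures of the sets $L^n$ also in
$\NPr$? By Theorem~\ref{thm:main} it would then lie in $\SNP$. Our construction
does not apply, because it needs witnesses at the limit points.
\item Can the two additional real constants in the proof of
Theorem~\ref{thm:hierarchy} be avoided?
\item Which languages do deterministic S-BSS machines decide in polynomial
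time? By Proposition~\ref{prop:det}, they form a proper subclass of
$\mathsf P_{\RE}\cap\Cl$.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek, and T.~Miltzow. The art gallery
problem is $\exists\RE$-complete. In \emph{STOC}, 2018.

\bibitem{ABR} C.~Andradas, L.~Br\"ocker, and J.~M. Ruiz. \emph{Constructible
Sets in Real Geometry}. Springer, 1996.

\bibitem{BM} S.~Basu and A.~Mohammad-Nezhad. Improved effective {\L}ojasiewicz
inequality and applications. arXiv:2211.10034.

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real
Algebraic Geometry}. Second edition, Springer, 2006.

\bibitem{BZ} S.~Basu and T.~Zell. Polynomial hierarchy, Betti numbers and a
real analogue of Toda's theorem. \emph{Found. Comput. Math.} 10, 2010.

\bibitem{BDLZ} M.~Bl\"aser, J.~D\"orfler, M.~Li\'skiewicz, and B.~van der
Zander. The existential theory of the reals with summation operators. In
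\emph{ISAAC}, 2024. arXiv:2405.04697.

\bibitem{BCSS} L.~Blum, F.~Cucker, M.~Shub, and S.~Smale. \emph{Complexity and
Real Computation}. Springer, 1998.

\bibitem{BSS} L.~Blum, M.~Shub, and S.~Smale. On a theory of computation and
complexity over the real numbers. \emph{Bull. Amer. Math. Soc.} 21, 1989.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy. \emph{Real Algebraic
Geometry}. Springer, 1998.

\bibitem{Canny} J.~Canny. Some algebraic and geometric computations in PSPACE.
In \emph{STOC}, 1988.

\bibitem{DLNOW} J.~D'Costa, E.~Lefaucheux, E.~Neumann, J.~Ouaknine, and
J.~Worrell. On the complexity of the escape problem for linear dynamical
systems over compact semialgebraic sets. arXiv:2107.02060.

\bibitem{DHKMV} A.~Durand, M.~Hannula, J.~Kontinen, A.~Meier, and J.~Virtema.
Probabilistic team semantics. In \emph{FoIKS}, 2018.

\bibitem{GV} A.~Gabrielov and N.~Vorobjov. Approximation of definable sets by
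compact families, and upper bounds on homotopy and homology. \emph{J. London
Math. Soc.} 80, 2009.

\bibitem{GMS} D.~Geiger, C.~Meek, and B.~Sturmfels. On the toric algebra of
graphical models. \emph{Ann. Statist.} 34, 2006.

\bibitem{GM} E.~Gr\"adel and K.~Meer. Descriptive complexity theory over the
real numbers. In \emph{STOC}, 1995.

\bibitem{HKBV} M.~Hannula, J.~Kontinen, J.~Van den Bussche, and J.~Virtema.
Descriptive complexity of real computation and probabilistic independence
logic. In \emph{LICS}, pages 550--563, 2020. arXiv:2003.00644.

\bibitem{HV} M.~Hannula and J.~Virtema. Tractability frontiers in probabilistic
team semantics and existential second-order logic over the reals.
arXiv:2012.12830.

\bibitem{JKM} P.~Jungeblut, L.~Kleist, and T.~Miltzow. The complexity of the
Hausdorff distance. arXiv:2112.04343.

\bibitem{Koiran} P.~Koiran. Computing over the reals with addition and order.
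\emph{Theoret. Comput. Sci.} 133, 1994.

\bibitem{Meiburg} A.~Meiburg. $\exists\RE\subseteq\mathsf{CH}$.
arXiv:2610.10514.

\bibitem{MMMSS} L.~Meijer, A.~de Mesmay, T.~Miltzow, M.~Schaefer, and J.~Stade.
Devil's games and $\mathrm Q\RE$: Continuous games complete for the first-order
theory of the reals. arXiv:2512.02779.

\bibitem{OpenAI} OpenAI. Existential--universal real sentences in the counting
hierarchy. Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem{SS} M.~Schaefer and D.~\v{S}tefankovi\v{c}. Beyond the existential
theory of the reals. arXiv:2210.00571.

\bibitem{Solerno} P.~Solern\'o. Effective {\L}ojasiewicz inequalities in
semialgebraic geometry. \emph{Appl. Algebra Engrg. Comm. Comput.} 2, 1991.

\end{thebibliography}

\end{document}
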